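\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ov}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\oM}{\ov{\cM}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\MIC}{\mathrm{MIC}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
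\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\numberwithin{equation}{section}

\title{Regular logarithmic connections, one stratum at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Achinger's existence, comparison and regularity theorems for regular connections on idealized smooth log schemes over $\CC$. The proof is a d\'evissage to Deligne's theorems on the log strata. It needs neither compactifications of log schemes nor Ogus' logarithmic Riemann--Hilbert correspondence. The regularity theorem, originally proved under a semistable reduction conjecture, is obtained unconditionally. Along the way we show that regularity can be tested at the associated points, which answers a question of Achinger.
\end{abstract}

\maketitle
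\tableofcontents

\section{Introduction}

Among the integrable connections on a smooth complex variety, Deligne \cite{Del} singled out the regular ones and proved three theorems about them. Analytification identifies regular connections with holomorphic connections (the \emph{Existence Theorem}), it preserves their de Rham cohomology (the \emph{Comparison Theorem}), and Gauss--Manin connections with regular coefficients are regular (the \emph{Regularity Theorem}).

Achinger \cite{Ach} carried this theory over to \emph{idealized smooth} log schemes, whose local models are the subschemes of toric varieties defined by monomials. For such an $X$, let $\MIC(X/\CC)$ be the category of coherent $\cO_X$-modules with an integrable logarithmic connection. Its objects can have torsion and embedded components, so regularity has to be imposed on every log stratum $Z$ of $X$. The splittings of the log structure of $Z$ form a torsor $Z^\#\to Z$ under a torus. On $Z^\#$ there is a tautological splitting $\varepsilon$, and setting the forms $d\log\varepsilon(m)$ equal to zero turns a logarithmic connection on $Z^\#$ into an ordinary one on the underlying smooth scheme.

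\begin{defin}[{\cite[Definition 4.1]{Ach}}]\label{def:regular}
An object $E$ of $\MIC(X/\CC)$ is \emph{regular along $Z$} if the ordinary connection obtained in this way from the pullback of $E$ to $Z^\#$ is regular. It is \emph{regular} if it is regular along all strata. The regular objects form a full subcategory $\MIC_\reg(X/\CC)$.
\end{defin}

The purpose of this note is to give a simple proof of the following result.

\begin{thm}\label{thm:main}
Let $X$ be an idealized smooth log scheme over $\CC$.
\begin{enumerate}[(a)]
\item \emph{(Existence Theorem \ref{thm:existence})} Analytification is an equivalence
\[ \MIC_\reg(X/\CC)\xrightarrow{\ \sim\ }\MIC(X_\an/\CC). \]
\item \emph{(Comparison Theorem \ref{thm:comparison})} For regular $E$, the map $H^*_\dR(X,E)\to H^*_\dR(X_\an,E_\an)$ is bijective.
\item \emph{(Regularity Theorem \ref{thm:regularity})} If $f\colon Y\to X$ is proper, smooth and exact, and $E$ is regular on $Y$, then $R^if_*(E\otimes\Omega^\bullet_{Y/X})$ is regular for every $i$.
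\end{enumerate}
\end{thm}

This is \cite[Theorem 1.2]{Ach}, except that part (c) is proved there assuming a logarithmic form of semistable reduction \cite[Conjecture 4.21]{Ach}. The proof in \cite{Ach}, the only earlier one we know, compactifies $X$ locally as a log scheme by a theorem of W{\l}odarczyk \cite{Wlo}. It then builds canonical extensions to the compactification, and compares cohomology, by means of Ogus' classification of analytic log connections on the Kato--Nakayama space \cite{Ogu}.

We use none of these tools. Instead we work on the closure $\ov Z$ of one stratum, which is locally a normal variety. A regular connection on $Z$ extends to a \emph{reflexive} module on $\ov Z$, and what we need to know about this module can be checked in codimension one, where $\ov Z$ and its boundary are smooth. An induction on dimension then shows that a connection which is regular near its associated points is regular (Proposition \ref{prop:purity}), as was asked in \cite[Remark 4.7]{Ach}. The three theorems follow quickly. For (a), we embed an arbitrary analytic connection into the analytification of a regular one. Doing the same to the cokernel exhibits it as the kernel of an algebraic map. For (b) and (c), we replace a torsion-free module on $\ov Z$ by its restriction to $Z$. The latter is covered by Deligne's theorems, and the difference is supported on smaller strata.

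Several ideas below are borrowed. The formula for a change of splitting, the use of thickened strata and of the Artin--Rees lemma for subobjects and for full faithfulness, and the first step in the proof of (c) come from \cite{Ach}; we prove all that we use of them. The residue argument in the proof of (b) is classical, see \cite[II.3]{Del} and \cite[\S 2]{EV}, and compare \cite[Theorem 3.4.9]{Ogu}. Reflexive extensions of logarithmic lattices are also standard, see for example \cite[\S 6]{And}. Lemma \ref{lem:thick} is a simple case of Deligne's correspondence with parameters, for which see \cite{HdS}.

\section{Preliminaries}

Schemes are locally of finite type over $\CC$, log structures are fine and saturated (fs), and $\ul X$ is the scheme underlying $X$. A \emph{connection} is a coherent module with an integrable logarithmic connection, unless we call it quasi-coherent. Its de Rham complex is denoted by $\DR(E)$.

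\subsection{Ordinary connections}\label{ss:deligne}

An \emph{ordinary} connection is a connection on a smooth variety (or complex manifold) $S$ with trivial log structure. It is locally free, and for connected $S$ its horizontal endomorphisms form a finite-dimensional $\CC$-algebra. We rely on the following results of \cite[Chapter II]{Del}. In (D2) and (D4), $j\colon S\to W$ is a smooth compactification whose boundary is a simple normal crossings (snc) divisor.

\begin{enumerate}[(D1)]
\item Regularity is preserved by subquotients, extensions, tensor products and pullbacks, and it can be tested after pullback along a dominant morphism (4.6).
\item A connection is regular if and only if it extends to a vector bundle on $W$ with logarithmic poles along $W\setminus S$ (4.1, 5.4, 5.9). In particular $(\cO_S,d+c\,d\log u)$ is regular for $c\in\CC$ and any unit $u$.
\item Analytification is an equivalence from regular connections on $S$ to connections on $S_\an$, and it preserves de Rham cohomology (5.9, 6.2).
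\item For regular $V$, the map $(j_*\DR(V))_\an\to Rj_{\an*}\DR(V_\an)$ is a quasi-isomorphism. This is the local form of the comparison theorem (3.13, 3.14, 6.6).
\item Let $g\colon S'\to S$ be a morphism of smooth affine varieties and let $V$ be regular on $S'$. Over a dense open subset of $S$, the map $g$ is smooth and the Gauss--Manin connections $R^ig_*(V\otimes\Omega^\bullet_{S'/S})$ are coherent and regular. Indeed, 7.9 gives this when $g$ has a relative snc compactification, which it has generically by resolution of singularities \cite{Hir} and generic smoothness.
\end{enumerate}

\subsection{Charts and strata}\label{ss:charts}

We say that $X$ is \emph{charted} if $\ul X=\Spec A$ and we are given a strict \'etale map
\[ X\longrightarrow \Spec\bigl(P\to\CC[P]/(K)\bigr), \]
where $P$ is an fs monoid, $K\subseteq P$ is an ideal, and $M=P^\gp$ is torsion-free. A log scheme is \emph{idealized smooth} if it has a strict \'etale cover by charted ones. The condition on $M$ costs nothing, since the torsion subgroup of $P^\gp$ is a direct summand of $P$ and contributes only a finite \'etale factor. The \emph{strata} of $X$ are the connected components of the loci where $\oM^\gp_X=\cM_X^\gp/\cO_X^\times$ has a given rank, with the reduced scheme structure and the induced log structure. By (D1), regularity is a strict \'etale local property.

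Let $X$ be charted, and write $x^m$ for the monomial of $m\in M$. We have $\Omega^1_X=\cO_X\otimes M$, and $\ft=\Hom(M,\CC)$ acts on $A$ by commuting derivations with $\xi(x^m)=\xi(m)x^m$. A connection on $X$ or $X_\an$ is thus a coherent module with commuting operators $\nabla_\xi$, linear in $\xi\in\ft$, which satisfy the Leibniz rule.

There are finitely many strata, namely the connected components of the preimages of the torus orbits $\Spec\CC[F^\gp]$, for the faces $F$ of $P$ disjoint from $K$. The closure of a stratum is obtained by adding strata of smaller dimension. To each stratum $Z$, with face $F$, we attach the following notation, used throughout.
\begin{itemize}
\item The closure of $Z$ is $\ov Z=\Spec B$, with $B=A/J$. It is a connected component of the preimage of $\Spec\CC[F]$, and hence a normal variety. The ideal $J$ is $\ft$-stable, because $\ft$ preserves monomial ideals and derivations kill idempotents.
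\item We put $h=x^p$, where $p$ is the sum of a finite set of generators of $F$. Then $\ul Z=\Spec B[1/h]$.
\item We choose a decomposition $M=F^\gp\oplus N$. It gives $P+F^\gp=F^\gp\oplus Q$ with $Q\subseteq N$, and $\ft=\fs\oplus\fn$ with $\fs=N^\perp$ and $\fn=F^\perp$. The space $\fs$ trivializes the tangent bundle of $\ul Z$, and $\fn$ acts on $B$ by zero.
\item For $n\geq1$, the $n$-th thickening of $Z$ is $Z_n=\Spec\,(A/J^n)[1/h]$.
\end{itemize}

\begin{lemma}\label{lem:retraction}
The projection $A/J^n\to B$ has a $\ft$-equivariant $\CC[F]$-algebra section, which makes $A/J^n$ a finite $B$-module. It induces an isomorphism $\cO(Z_n)\simeq\cO(Z)\otimes_\CC C$, where $C$ is a finite-dimensional quotient of $\CC[Q]$ by a monomial ideal.
\end{lemma}

\begin{proof}
Let $I\subseteq\CC[P]$ be generated by $P\setminus F$, and let $R=\CC[P]/((K)+I^n)$, a finite $\CC[F]$-algebra. Both $A/J^n$ and $B\otimes_{\CC[F]}R$ are \'etale $R$-algebras which reduce to $B$ modulo the nilpotent ideal $IR$, so they are canonically isomorphic. The isomorphism is equivariant because derivations extend uniquely along \'etale maps. Finally, $R[1/h]=\CC[F^\gp]\otimes C$ with $C$ as stated.
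\end{proof}

\subsection{Algebraic and analytic sections}

On quasi-coherent sheaves, $G\mapsto G_\an$ is exact and faithful and commutes with colimits. It also commutes with higher direct images under proper maps. For coherent sheaves this is \cite[XII 4.2]{SGA1}, and the general case follows because proper direct images commute with filtered colimits. We will often use the following remark.

\begin{lemma}\label{lem:sections}
If a function $h$ acts injectively on a quasi-coherent sheaf $G$, then a local section of $G_\an$ which vanishes on $\{h\neq0\}$ is zero.
\end{lemma}

\begin{proof}
Locally the section lies in a coherent subsheaf, so a power of $h$ kills it by the Nullstellensatz. But $h$ acts injectively on $G_\an$.
\end{proof}

\section{Logarithmic connections and lattices}

In this section $X$ is charted.

\subsection{Connections on a stratum and on its thickenings}

Let $Z$ be a stratum. A \emph{frame} on $Z$ is a family $m_1,\dots,m_r$ of sections of $\cM_Z^\gp$ which induces a basis of $\oM_Z^\gp\otimes\QQ$. A basis of $N$ is an example. A frame gives decompositions
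\begin{equation}\label{eq:frame}
\Omega^1_X|_Z=\Omega^1_Z=\Omega^1_{\ul Z}\oplus\bigoplus_i\cO_Z\,d\log m_i,
\qquad
\nabla=\nabla^0+\sum_i\rho_i\,d\log m_i
\end{equation}
for any connection $(V,\nabla)$ on $Z$. Integrability means that $\nabla^0$ is an ordinary connection and that the \emph{residues} $\rho_i$ are commuting $\nabla^0$-horizontal endomorphisms. As they generate a finite-dimensional $\CC$-algebra, they have a nonzero common eigenspace if $V\neq0$. If the frame is a basis of $N$, then $\nabla^0$ is the action of $\fs$ and the residues give the action of $\fn$.

\begin{lemma}\label{lem:frame}
For any frame on $Z$, a connection $E$ on $X$ is regular along $Z$ if and only if $(E|_Z,\nabla^0)$ is regular.
\end{lemma}

\begin{proof}
We first check that the second condition does not depend on the frame. For another frame $(m'_j)$ we have $d\log m_i=\sum_j a_{ij}\,d\log m'_j+b_i\,d\log u_i$ with $a_{ij},b_i\in\QQ$ and units $u_i$. So $\nabla^0$ gets replaced by $\nabla^0+\sum b_i\rho_i\,d\log u_i$. Filter $E|_Z$ by subconnections so that the $\rho_i$ are scalars on the graded pieces. On each piece the two ordinary connections differ by tensoring with a regular connection of rank one (D2), and (D1) applies.

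The same argument works on $Z^\#\simeq Z\times\mathbf G_m^r$. There we compare the frame given by the tautological splitting with a frame pulled back from $Z$. The latter produces the pullback of $(E|_Z,\nabla^0)$, and we conclude by (D1).
\end{proof}

By Lemma \ref{lem:retraction}, a connection on $Z_n$ is in particular a coherent $\cO_Z$-module with an action of $\fs$. We call this its \emph{underlying ordinary connection}.

\begin{lemma}\label{lem:thick}
A connection on $Z_n$ is regular if and only if its underlying ordinary connection is. Moreover, $\MIC_\reg(Z_n/\CC)\to\MIC(Z_{n,\an}/\CC)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $V$ be a connection on $Z_n$. The monomials $x^q$ with $q\in Q\setminus 0$ generate $J$ on $Z_n$ and commute with $\fs$. Hence $J^kV/J^{k+1}V$ is, as an ordinary connection, a quotient of a finite sum of copies of $V/JV$. The first claim follows from Lemma \ref{lem:frame} and (D1).

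To give a connection on $Z_n$ is to give an ordinary connection on $\ul Z$, an action of the algebra $C$ on it by horizontal endomorphisms, and commuting horizontal endomorphisms $\nabla_\xi$, linear in $\xi\in\fn$, such that $[\nabla_\xi,x^q]=\xi(q)x^q$. The same holds analytically, so the second claim follows from (D3).
\end{proof}

\subsection{D\'evissage}

The restriction of a connection to a stratum carries an ordinary connection and so has constant rank. Therefore the support of a connection on $X$ or $X_\an$ is a union of strata. A stratum of maximal dimension in the support is open in it.

\begin{lemma}\label{lem:separate}
Let $E$ be a connection on $X$ or on $X_\an$. There is an $n$ such that no nonzero subconnection of $E$ maps to zero in $E|_{Z_n}$ for all strata $Z$.
\end{lemma}

\begin{proof}
Pick a closed point $z$ in each stratum $Z$, and let $T_z\subseteq E_z$ be the submodule of elements killed by a power of $J$. By the Artin--Rees lemma, there is an $n$ with $T_z\cap J^nE_z=0$ at each of these finitely many points. Let $E'\neq0$ be a subconnection, and let $Z$ be open in its support. Then $0\neq E'_z\subseteq T_z$ by the Nullstellensatz, so $E'_z\not\subseteq J^nE_z$.
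\end{proof}

\begin{defin}
A connection $E\neq0$ on $X$ is \emph{elementary along $Z$} if it is a torsion-free $B$-module and $\fn$ acts on it through a linear form $\lambda\colon\fn\to\CC$.
\end{defin}

\begin{lemma}\label{lem:devissage}
Every connection $E$ on $X$ has a finite filtration by subconnections in which each graded piece is elementary along a stratum whose generic point is an associated point of $E$.
\end{lemma}

\begin{proof}
Suppose $E\neq0$. For a stratum $Z$, the submodule $E_1=\{e\in E: Je=0\}$ is a subconnection, and it is nonzero if $Z$ is open in the support of $E$. Choose $Z$ of minimal dimension such that $E_1\neq0$. Since $E_1[1/h]$ is locally free on $Z$, the $B$-torsion of $E_1$ is its $h$-power torsion. This is a subconnection supported on smaller strata, so it vanishes by minimality. The operators $\nabla_\xi$, $\xi\in\fn$, are $B$-linear on $E_1$ and have a common eigenvector in $E_1[1/h]$, hence in $E_1$. The corresponding eigenspace $E_0\subseteq E_1$, with eigenvalue $\lambda$, is elementary along $Z$.

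Generators of $J$ give an $A$-linear embedding $E/E_1\hookrightarrow E^{\oplus a}$, and the operators $\nabla_\xi-\lambda(\xi)$ give one $E_1/E_0\hookrightarrow E_1^{\oplus b}$. Thus all associated points of $E_0$ and of $E/E_0$ are associated points of $E$. Continue with $E/E_0$; the process stops because $E$ is Noetherian.
\end{proof}

\subsection{Reflexive lattices}

Fix a stratum $Z$, and let $j\colon Z\to\ov Z$ be the inclusion.

\begin{prop}\label{prop:lattice}
Let $V$ be a regular ordinary connection on $\ul Z$, viewed as a $B[1/h]$-module with an action of $\fs$. Then $V$ is the union of a chain $L_0\subseteq L_1\subseteq\cdots$ of finitely generated, reflexive, $\fs$-stable $B$-submodules, and the following hold.
\begin{enumerate}[(a)]
\item Make $L_k$ a connection on $X$ by letting $\fn$ act through any linear form. Then $L_k$ is regular along the strata of codimension at most one in $\ov Z$.
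\item Let $\cE$ be a coherent sheaf on $\ov Z_\an$ with an action of $\fs$ satisfying the Leibniz rule. Every horizontal map $\varphi\colon\cE|_{Z_\an}\to V_\an$ extends to a map $\cE\to(L_k)_\an$ for some $k$.
\item The map $H^*(\ov Z,j_*\DR(V))\to H^*(\ov Z_\an,(j_*\DR(V))_\an)$ is bijective.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite{Hir}, a projective closure of $\ov Z$ has a resolution $\pi$, with source $W$, which is an isomorphism over $Z$ and for which $\Delta=W\setminus Z$ is an snc divisor. Since $\ov Z$ is normal, $\pi$ is an isomorphism over an open set $Z^+$ with $Z\subseteq Z^+\subseteq\ov Z$ whose complement in $\ov Z$ has codimension at least two. We may assume that $Z^+$ meets no stratum of codimension at least two. Let $\ov V$ be a logarithmic extension of $V$ to $W$, as in (D2). As $h$ is a unit on $Z$, the bundle $h^{-k}\ov V$ is another such extension. Put
\[ L_k=\Gamma(Z^+,h^{-k}\ov V). \]
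This is the reflexive hull of the coherent sheaf $\pi_*(h^{-k}\ov V)|_{\ov Z}$, and $\bigcup L_k=V$.

Let $D\subseteq\ov Z$ be a stratum of codimension one, with face $F'\subseteq F$. Write $F+F'^{\,\gp}=F'^{\,\gp}\oplus\NN m$ and $t=x^m$. Near $D$, the variety $\ov Z$ is \'etale over $\Spec\CC[F'^{\,\gp}][t]$, and $D$ is given by $t=0$. So the vector fields in $\fs$ are logarithmic along $D$, which shows that $L_k$ is $\fs$-stable. One of these fields is $t\partial_t$.

(a) Regularity along $Z$ holds by Lemma \ref{lem:frame}. Let $D$ be as above, let $D'$ be the component of $\Delta$ containing $D\cap Z^+$, and let $\partial D'$ be the divisor cut out on $D'$ by the other components. Since $t$ is a unit on $Z$, the form $d\log t$ is a global section of $\Omega^1_W(\log\Delta)$. Its residue along $D'$ is $1$, so
\[ \Omega^1_W(\log\Delta)|_{D'}=\Omega^1_{D'}(\log\partial D')\oplus\cO_{D'}\,d\log t. \]
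Projecting to the first summand gives a connection on $(h^{-k}\ov V)|_{D'}$ with logarithmic poles along $\partial D'$. Over $D\cap Z^+$ this is $(L_k|_D,\nabla^0)$, for the frame consisting of $m$ and a basis of $N$. By (D2), (D1) and Lemma \ref{lem:frame}, $L_k$ is regular along $D$.

(b) Near a point of $(D\cap Z^+)_\an$, choose generators of $\cE$ and a basis of $\ov V_\an$. Let $\Gamma$ and $\Gamma'$ be holomorphic matrices expressing the action of $t\partial_t$ on them. The matrix $\Phi$ of $\varphi$ is holomorphic for $t\neq0$ and satisfies
\[ t\partial_t\Phi=\Phi\Gamma-\Gamma'\Phi. \]
Gr\"onwall's inequality along the rays in the $t$-plane gives $\|\Phi\|=O(|t|^{-c})$ for some $c$, locally uniformly in the other coordinates. So $\varphi$ is meromorphic. Its order of pole along $D$ is locally constant on the connected manifold $(D\cap Z^+)_\an$, and there are finitely many $D$. Thus for some $k$ it extends to a map $\cE\to(L_k)_\an$ over $Z^+_\an$. Being reflexive, $L_k$ is the kernel of a map of finite free $B$-modules. By the Riemann extension theorem on the normal space $\ov Z_\an$, sections of $(L_k)_\an$ therefore extend uniquely across the complement of $Z^+_\an$, and so does $\varphi$.

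(c) Let $j'\colon Z\to W'=\pi^{-1}(\ov Z)$ be the inclusion. Both $j$ and $j'$ are affine, so $R\pi_*j'_*G=j_*G$ for every term $G$ of $\DR(V)$. As $\pi$ is proper, this persists after analytification. Together with (D4), it gives
\[ H^*(\ov Z_\an,(j_*\DR(V))_\an)\simeq H^*(W'_\an,(j'_*\DR(V))_\an)\simeq H^*_\dR(\ul Z_\an,V_\an). \]
The map in question thereby becomes the comparison map for $V$, which is bijective by (D3).
\end{proof}

\section{Regular connections and the Riemann--Hilbert correspondence}

From now on $X$ is any idealized smooth log scheme.

\subsection{Regular connections}

\begin{lemma}\label{lem:serre}
Subobjects, quotients and extensions of regular connections are regular.
\end{lemma}

\begin{proof}
We may assume that $X$ is charted. Restriction to a stratum $Z$ is right exact, so quotients and extensions are covered by Lemma \ref{lem:frame} and (D1). Let $E'\subseteq E$ with $E$ regular. By the Artin--Rees lemma, $E'\cap J^nE\subseteq JE'$ for some $n$. Then $E'|_Z$ is a subquotient of $E|_{Z_n}$, and the underlying ordinary connection of the latter is regular by Lemma \ref{lem:thick}.
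\end{proof}

\begin{prop}\label{prop:purity}
Let $E$ be a connection on $X$, and let $U\subseteq X$ be an open set containing the associated points of $E$. If $E|_U$ is regular, then so is $E$.
\end{prop}

\begin{proof}
We may assume that $X$ is charted, and we use induction on the dimension of the support. By Lemmas \ref{lem:devissage} and \ref{lem:serre}, we may assume that $E$ is elementary along a stratum $Z$ which meets $U$. Then $V=E[1/h]$ is a regular ordinary connection by (D1). For large $k$ we have $E\subseteq L$, where $L=L_k$ is the module of Proposition \ref{prop:lattice} and $\fn$ acts on $L$ through the same linear form as on $E$. It suffices to show that $L$ is regular.

Let $U'\subseteq X$ be the complement of the strata of codimension at least two in $\ov Z$. By Proposition \ref{prop:lattice}(a), $L$ is regular on $U'$, and hence so is $L/hL$. A reflexive module over a normal domain satisfies Serre's condition $(S_2)$. So the associated points of $L/hL$ have codimension one in $\ov Z$, and they lie in $U'$. By induction $L/hL$ is regular. Since $L$ and $L/hL$ have the same restriction to every stratum other than $Z$, the connection $L$ is regular.
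\end{proof}

In particular, let $E$ be regular and elementary along $Z$. Then the connections $h^{-k}E\subseteq E[1/h]$ are regular, and so
\begin{equation}\label{eq:poles}
\text{$h^{-k}E/E$ is regular and supported on $\ov Z\setminus Z$, for every $k\geq0$.}
\end{equation}

\subsection{The Existence Theorem}

\begin{thm}\label{thm:existence}
The functor $\MIC_\reg(X/\CC)\to\MIC(X_\an/\CC)$ is an equivalence.
\end{thm}

\begin{proof}
Regular connections and analytic connections both satisfy strict \'etale descent, so we may assume that $X$ is charted. The functor is faithful.

\emph{Step 1: the functor is full.} Let $E$ and $E'$ be regular, and let $\varphi\colon E_\an\to E'_\an$ be horizontal. By Lemma \ref{lem:separate}, for some $n$ the map
\[ E'\longrightarrow G=\bigoplus_Z\,(E'/J^nE')[1/h] \]
is injective; here $J$ and $h$ depend on $Z$. By Lemma \ref{lem:thick}, the restriction of $\varphi$ to each $Z_n$ is algebraic. These restrictions define a horizontal map $\psi\colon E\to G$. By Lemma \ref{lem:sections}, applied to each summand, $\psi_\an$ is the composite of $\varphi$ with $E'_\an\to G_\an$. The map $E\to G/E'$ thus vanishes after analytification, so it vanishes. Hence $\psi$ maps $E$ to $E'$, and $\psi_\an=\varphi$.

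\emph{Step 2: every connection $\cE$ on $X_\an$ embeds into the analytification of a regular one.} Take $n$ as in Lemma \ref{lem:separate}, and fix a stratum $Z$. Lemma \ref{lem:thick} gives a regular connection $V$ on $Z_n$ and an isomorphism $\varphi\colon\cE|_{Z_n}\to V_\an$. By Lemma \ref{lem:retraction}, we can regard $\cE/J^n\cE$ as a coherent sheaf on $\ov Z_\an$ with an action of $\fs$. Apply Proposition \ref{prop:lattice}(b) to the underlying ordinary connection of $V$. It extends $\varphi$ to an $\cO_{\ov Z_\an}$-linear map $\cE/J^n\cE\to(L_k)_\an$.

Let $E_Z\subseteq V$ be the $A$-submodule generated by the $u(L_k)$, where $u$ runs over the endomorphisms of the underlying ordinary connection. These form a finite-dimensional algebra which contains $\nabla_\xi$ for $\xi\in\fn$. So $E_Z$ is finitely generated and stable under $\fs$ and $\fn$, that is, it is a connection on $X$. Its associated points lie in $\{h\neq0\}$, where it equals $V$. It is therefore regular by Proposition \ref{prop:purity}. The composite
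\[ \cE\longrightarrow\cE/J^n\cE\longrightarrow(L_k)_\an\subseteq(E_Z)_\an \]
is $\cO_{X_\an}$-linear and horizontal where $h\neq0$, and hence everywhere by Lemma \ref{lem:sections}. The resulting map $\cE\to\bigoplus_Z(E_Z)_\an$ is injective by the choice of $n$.

\emph{Step 3: essential surjectivity.} Apply Step 2 to $\cE$, and then to the cokernel of the embedding. We get an exact sequence $0\to\cE\to E^0_\an\to E^1_\an$ with $E^0$ and $E^1$ regular. By Step 1 the last arrow comes from a map $E^0\to E^1$. Its kernel is regular by Lemma \ref{lem:serre}, and has analytification $\cE$.
\end{proof}

\subsection{The Comparison Theorem}

\begin{thm}\label{thm:comparison}
If $E$ is regular, then $H^*_\dR(X,E)\to H^*_\dR(X_\an,E_\an)$ is bijective.
\end{thm}

\begin{proof}
Choose an \'etale hypercovering of $X$ by disjoint unions of charted log schemes. Comparing its algebraic and analytic spectral sequences, we reduce to the case where $X$ is charted. Call a quasi-coherent connection \emph{good} if its comparison map is bijective. If two terms of a short exact sequence are good, so is the third.

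We use induction on the dimension of the support. By Lemmas \ref{lem:devissage} and \ref{lem:serre}, we may assume that $E$ is elementary along $Z$, with linear form $\lambda\in N\otimes\CC$. Let $V=E[1/h]$. Its de Rham complex on $X$ is the tensor product over $\CC$ of $j_*\DR(V,\nabla^0)$ with the finite complex $(\bigwedge^\bullet N\otimes\CC,\ \lambda\wedge-)$. So $V$ is good by Proposition \ref{prop:lattice}(c). Each $h^{-k}E/E$ is good by \eqref{eq:poles} and induction. It remains to show that $V/h^{-k}E$ is good for some $k$.

We claim that for large $l$ the algebraic and analytic de Rham complexes of $h^{-l}E/h^{-l+1}E$ are exact complexes of sheaves. Passing to extensions and to the union, the same then holds for $V/h^{-k}E$ with $k$ large, which finishes the proof.

Recall that $h=x^p$. Multiplication by $h^l$ identifies $h^{-l}E/h^{-l+1}E$ with the module $E/hE$, equipped with the operators $\nabla_\xi-l\xi(p)$. Filter $E/hE$ as in Lemma \ref{lem:devissage}, and let $G$ be one of the finitely many graded pieces. It is elementary along a stratum on which $h$ vanishes, so the face $F'$ of that stratum does not contain $p$. As $F'$ is a face, $p$ does not lie in its linear span either. Choose $\xi\in F'^{\perp}$ with $\xi(p)=1$. Then $\nabla_\xi$ acts on $G$ as a scalar $c$. Let $d_l$ be the differential of the de Rham complex of $G$ for the twisted operators, and let $\iota_\xi$ be contraction with $\xi$. Then
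\[ d_l\,\iota_\xi+\iota_\xi\,d_l=c-l. \]
So for $l\neq c$ this complex and its analytification are contractible, and the claim follows.
\end{proof}

\subsection{The Regularity Theorem}

Let $f\colon Y\to X$ be a smooth morphism of idealized smooth log schemes, and let $E$ be a quasi-coherent connection on $Y$. Filter $\DR(E)$ by the number of factors coming from $\Omega^1_X$. The first two graded pieces are $E\otimes\Omega^\bullet_{Y/X}$ and $f^*\Omega^1_X\otimes E\otimes\Omega^{\bullet-1}_{Y/X}$, and the connecting map between their direct images is the Gauss--Manin connection \cite{KO} on
\[ \cH^i(E)=R^if_*(E\otimes\Omega^\bullet_{Y/X}). \]
The construction is functorial on the level of complexes. It is therefore compatible with long exact sequences in $E$ and with the \v Cech spectral sequence of a strict \'etale cover of $Y$. If $f$ is proper and $E$ is coherent, then $\cH^i(E)$ is coherent.

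\begin{thm}\label{thm:regularity}
If $f$ is proper, smooth and exact, and $E$ is regular, then $\cH^i(E)$ is regular for every $i$.
\end{thm}

\begin{proof}
We may assume that $X$ is charted, and we prove regularity along a stratum $Z$. After inverting $h$, we may assume that $Z$ is closed in $X$, with ideal $J$.

\emph{Step 1: reduction to the case $JE=0$.} For a coherent sheaf $G$ on $Y$, the module $\bigoplus_kH^i(Y,J^kG)$ is finitely generated over the Noetherian ring $\bigoplus_kJ^k$ \cite[3.3.2]{EGA}. Apply this to the terms of the $A$-linear complex $E\otimes\Omega^\bullet_{Y/X}$. The Hodge--de Rham spectral sequence shows that $\bigoplus_k\cH^i(J^kE)$ is finitely generated too. So for large $k$ the image of $\cH^i(J^kE)\to\cH^i(E)$ lies in $J\cH^i(E)$, and then $\cH^i(E)|_Z$ is a subquotient of $\cH^i(E/J^kE)$. By Lemma \ref{lem:serre} and the long exact sequences, it suffices to treat the regular connections $J^lE/J^{l+1}E$.

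\emph{Step 2: localization on $Y$.} Let $\cD$ be the ring of differential operators of the function field $\CC(Z)$. Call a $\cD$-module \emph{ind-regular} if each of its finitely generated submodules is the generic fibre of a regular ordinary connection on a dense open subset of $\ul Z$. Since $\cD$ is Noetherian, (D1) shows that ind-regular modules are closed under subquotients, extensions and filtered colimits.

Fix a frame $m_1,\dots,m_a$ on $Z$. For a quasi-coherent connection $E$ killed by $J$, the generic fibre $\cH^i(E)_\eta$ is a $\cD$-module by means of $\nabla^0$. By Lemma \ref{lem:frame} and (D1), it is enough to prove the following assertion.
\begin{quote}
If $E$ is regular and $JE=0$, then $\cH^i(E)_\eta$ is ind-regular for all $i$.
\end{quote}
Cover $Y$ by finitely many charted log schemes. As $Y$ is separated, their fibre products over $Y$ are again charted. By the \v Cech spectral sequence, it suffices to prove the assertion when $Y$ is charted and $f$ is smooth and exact, but no longer proper.

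\emph{Step 3: reduction to one stratum of $Y$.} We use induction on the dimension of the support of $E$. By Lemmas \ref{lem:devissage} and \ref{lem:serre}, we may assume that $E$ is elementary along a stratum $S$ of $Y$, which necessarily maps to $Z$. Let $h$ now be the monomial attached to $S$, and let $V=E[1/h]$. The modules
\[ \cH^i(V/E)_\eta=\varinjlim_k\cH^i(h^{-k}E/E)_\eta \]
are ind-regular by \eqref{eq:poles} and induction. So it remains to treat $\cH^i(V)$, which is the de Rham cohomology of the connection $V$ on $S$ relative to $Z$.

\emph{Step 4: the case of one stratum.} By exactness, the kernel of $\oM^\gp_{X,f(y)}\to\oM^\gp_{Y,y}$ is contained in the monoid $\oM_{X,f(y)}$, which has no nontrivial units. This kernel is therefore zero. So the pullbacks of $m_1,\dots,m_a$ can be completed to a frame $m_1,\dots,m_b$ on $S$. By \eqref{eq:frame},
\[
\Omega^1_{S/Z}=\Omega^1_{\ul S/\ul Z}\oplus(\cO_S\otimes\Lambda),
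\qquad \Lambda=\bigoplus_{\nu>a}\CC\,d\log m_\nu .
\]
The connection on $V$ is $\nabla^0+\sum_\nu c_\nu\,d\log m_\nu$. The $c_\nu$ are scalars because $E$ is elementary, and $(V,\nabla^0)$ is regular by Lemma \ref{lem:frame}.

If $c_\nu\neq0$ for some $\nu>a$, then contraction with the vector dual to $d\log m_\nu$ shows that the relative de Rham complex is contractible, so $\cH^i(V)=0$. Suppose that $c_\nu=0$ for all $\nu>a$. The ordinary connection on $\cH^i(V)$ is computed by the filtered complex obtained from $\DR(V)$ by setting $d\log m_1,\dots,d\log m_a$ equal to zero. This complex is $\DR(V,\nabla^0)\otimes_\CC\bigwedge^\bullet\Lambda$, with zero differential on the second factor, and its filtration is the one defined by $\ul S\to\ul Z$ on the first. Hence $\cH^i(V)_\eta$ is a finite direct sum of generic fibres of classical Gauss--Manin connections of $(V,\nabla^0)$ along $\ul S\to\ul Z$. These are regular by (D5).
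\end{proof}

\end{document}
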